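\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\df}{{\downarrow}}
\newcommand{\ol}{\overline}

\begin{document}

\title{Finite axiomatisability in program algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}\label{intro}

Write $P(X,Y)$ for the set of partial functions from a set $X$ to a set $Y$, and $PT(X)$ for $P(X,X)$. The following operations, several of which come from specification languages \cite{BJSV}, are studied by Jackson and Stokes in \cite{JS}, whose notation we keep:
\begin{itemize}
\item \emph{domain restriction} $f\circ g$, the restriction of $g$ to $\dom(f)$;
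\item \emph{minus} $f-g$, the restriction of $f$ to the complement of $\dom(g)$;
\item \emph{override} $f\sqcup g=f\cup(g-f)$ and \emph{update} $f\diamond g=f\circ(g\sqcup f)$;
\item set-theoretic \emph{intersection} $f\cap g$ and \emph{difference} $f\backslash g$.
\end{itemize}
On $PT(X)$ there is also composition $f\cdot g=fg$, with functions acting on the right. The \emph{domain} $D(f)$, \emph{antidomain} $A(f)$ and \emph{fixset} $\fix(f)$ are the identity maps on the sets of points at which $f$ is defined, is undefined, and acts as the identity.

For any signature of first order definable operations, a general theorem of Schein \cite{schein} provides universal axioms for the corresponding algebras of partial functions. Whether finitely many axioms suffice has been decided one signature at a time. Positive answers go back to Vagner \cite{vagner} for $(\circ)$. They include those of Leech \cite{LeechSBA,LeechNSL} for $(-,\sqcup)$ and $(\circ,\sqcup)$, of Borlido and McLean \cite{BM} for $(\circ,\backslash)$, and those of \cite{modrest,HJM} for signatures with antidomain; see \cite{stokes,LN} for recent work on override. Many more are obtained in \cite{JS}, all for signatures that can express $\circ$. Such answers are not automatic, since override alone has no finite axiomatisation \cite{overup}. One would like to know what accounts for the positive results, how far they extend, and whether the classification can ever be completed.

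We address these questions for all operations computed by loop-free programs. Such a program applies its arguments to the current point, tests whether the results are defined or equal, and branches accordingly. We call these \emph{program operations}. By a theorem of Bogaerts, ten Cate, McLean and Van den Bussche \cite{BCMV}, they include every first order definable operation on partial functions whose value at a point depends only on the points reachable from it. The main results are as follows.
\begin{itemize}
\item \emph{Every} finite signature of program operations that can express composition, domain restriction and intersection is finitely axiomatisable. If no equality tests are used, then any one of minus, override and update can take the place of intersection. (When the programs mention the identity map, we ask that $D$ be expressible too. When they act pointwise, composition can be left out.) See Theorem \ref{main} and Corollary \ref{maincor}.
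\item In general the classification is impossible: no algorithm decides whether a finite signature of program operations is finitely axiomatisable, even if it contains composition, antidomain and override. See Theorem \ref{undec}.
\item For binary relations, a signature that is chosen from $\cdot,\circ,-,\sqcup,\diamond,\cap,\backslash$ and can express $\circ$ is finitely axiomatisable if and only if it omits composition. This answers the closing question of \cite{JS} for all the signatures considered there. See Theorem \ref{relthm}.
\end{itemize}
The first result covers every signature in \cite{JS}, including those left unaxiomatised there.

Our representations use the maximally separating filters of \cite{JS}, together with Schein's method of determinative pairs \cite{schein}. When minus and intersection are both present, further operations can be handled by the abstract definability of \cite{overup}; the work lies in doing without them. The replacement of disjunctions by quasiequations is familiar from finite basis theorems for quasivarieties, such as that of Czelakowski and Dziobiak \cite{CD}. The second result is an analogue of McKenzie's solution of Tarski's finite basis problem \cite{mck2}. It borrows his idea \cite{mck1} of an operation that becomes powerful exactly when an unwanted configuration appears. The negative results for relations adapt the cycles of Hirsch and Mikul\'as \cite{HM} and the Ramsey argument of Monk \cite{monk}.

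Section \ref{sec:axioms} describes the signatures and their axioms. Section \ref{sec:filters} contains the facts about filters that we need, and completeness is proved in Section \ref{sec:rep}. Undecidability is treated in Section \ref{sec:undec} and relations in Section \ref{sec:rel}, which ends with a table of results. Some questions are raised in Section \ref{sec:open}.

An algebra is \emph{representable} if it is isomorphic to an algebra of partial functions (of relations, in Section \ref{sec:rel}), on a possibly empty set. A signature is \emph{finitely axiomatisable} if its representable algebras are the models of a single first order sentence. An operation is \emph{expressible} in a signature if it is given by a term. Adding expressible operations does not affect finite axiomatisability, and we use their symbols as abbreviations.

\section{The axioms}\label{sec:axioms}

\subsection{Program operations}

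A \emph{word} is a composite of variables, the empty word $1$ denoting the identity map. Assign partial functions on $X$ to the variables, and let $\xi\in X$. For terms $u,v$, the statement $u\df$ holds at $\xi$ if $\xi u$ is defined, and $u=v$ holds at $\xi$ if $\xi u$ and $\xi v$ are defined and equal. When $u,v$ are words these statements are \emph{tests}; we do not use the trivial tests $1\df$ and $1=1$. A \emph{case} is an ordered conjunction $L_1\wedge\dots\wedge L_k$ of tests and negated tests.

A \emph{program operation} $\omega$ is specified by finitely many mutually exclusive cases, each with an \emph{output} word that is defined wherever the case holds. If a case with output $w$ holds at $\xi$, then $\xi\omega=\xi w$. If no case holds, then $\xi\omega$ is undefined. We call $\omega$ \emph{equality-free} if no test $u=v$ is used, and \emph{pointwise} if every word used is a single variable. Pointwise operations make sense on $P(X,Y)$.

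All operations in Section \ref{intro} are program operations. Successive case distinctions show that terms in program operations define program operations, and it follows easily that these are just the term operations of $(\cdot,1,A,\cap,\sqcup)$, which is the form in which they appear in \cite{BCMV}. They commute with restriction to any subset of $X$ that is closed under their arguments, and hence with disjoint unions. So an algebra is representable as soon as its elements are separated by homomorphisms into algebras of partial functions.

A finite signature $\Omega$ of program operations is \emph{admissible} if
\begin{itemize}
\item $\circ$ is expressible;
\item composition is expressible, unless all members of $\Omega$ are pointwise; and
\item $D$ is expressible, unless the empty word does not occur in $\Omega$.
\end{itemize}

\subsection{Transparent signatures}

Let $\Omega$ be admissible, and let $L_1\wedge\dots\wedge L_k$ be a case of $\omega\in\Omega$ with output $w$. Let $L_{k+1}$ be the statement $\omega=w$. Suppose that $j\leq k+1$ and that $L_j$ is $u=v$ or its negation. A \emph{witness} for $L_j$ is an $\Omega$-term $t$ such that, at every point and under every assignment,
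\[
L_1\wedge\dots\wedge L_{j-1}\wedge u=v\ \text{ implies }\ t\df,\qquad\text{and}\qquad t\df\ \text{ implies }\ u=v.
\]
We say that $\Omega$ is \emph{transparent} if every such $L_j$ has a witness.

Write $L_j^*$ for the result of replacing $u=v$ in $L_j$ by $t\df$, and put $L_j^*=L_j$ if $L_j$ involves no equality. By induction on $j$, the conjunctions $L_1\wedge\dots\wedge L_j$ and $L_1^*\wedge\dots\wedge L_j^*$ hold at the same points.

\begin{pro}\label{transparent}
An admissible signature is transparent in each of the following situations.
\begin{enumerate}
\item Intersection is expressible.
\item Minus is expressible, and the equality tests occurring in cases (if any) have witnesses.
\item Each operation is equality-free and has the same output in all its cases.
\end{enumerate}
\end{pro}
\begin{proof}
For (1) take $t=u\cap v$, reading $u\cap 1$ as $u\cap D(u)$. In (2) and (3), only $L_{k+1}$ needs a witness. For (3) take $\omega$ itself. For (2), let $L_1^*,\dots,L_k^*$ consist of the statements $p_i\df$ and $\neg q_i\df$, and take
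\[
(\cdots((p_1\circ\dots\circ p_l\circ\omega)-q_1)-\cdots)-q_m.
\]
This term is defined exactly where the case holds.
\end{proof}

\subsection{Signatures with a conditional}

The \emph{conditional} $\langle i,f,g\rangle$ has domain $\dom(f)\cap\dom(g)$. It agrees with $f$ where $i$ is defined, and with $g$ elsewhere. As $\langle i,f,g\rangle=(f\circ g)\diamond(i\circ f)$, it is expressible from $\circ$ and either $\diamond$ or $\sqcup$. We say that $\Omega$ is of \emph{conditional type} if it is admissible and equality-free, and the conditional is expressible.

\begin{pro}\label{pointwise}
Suppose that every member of the admissible signature $\Omega$, other than composition and $D$, is pointwise and equality-free. Then $\Omega$ is transparent or of conditional type.
\end{pro}
\begin{proof}
An $n$-ary pointwise equality-free operation $\omega$ is described by a partial map $I\mapsto j(I)\in I$ on subsets of $J=\{1,\dots,n\}$: if $I$ indexes the arguments defined at a point, then $\omega$ returns argument $j(I)$. If each such map takes at most one value, Proposition \ref{transparent}(3) applies. Otherwise choose $\omega$ for which it takes two.

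Suppose that $j(J)$ is undefined, and choose $I$ with $j(I)$ defined. Substitute $f$ for the arguments in $I$ and $g\circ f$ for the rest. The result is $f-g$, so Proposition \ref{transparent}(2) applies.

Suppose instead that $j(J)$ is defined, and choose $I$ with $j(I)$ defined and different from it. Substitute $i\circ g\circ f$ for the arguments outside $I$, substitute $f\circ g$ for argument $j(I)$, and substitute $g\circ f$ for the rest. The result is $\langle i,f,g\rangle$.
\end{proof}

\subsection{Covers and their laws}

A \emph{cover} is an expression $p_1,\dots,p_l\vdash q_1,\dots,q_m$ in $\Omega$-terms, where $l\geq1$ and $m\geq0$. It is \emph{valid} if $\bigcap_i\dom(p_i)\subseteq\bigcup_i\dom(q_i)$ under every assignment of partial functions. Its \emph{law} is the quasiequation
\[
q_1\circ y=q_1\circ z\And\cdots\And q_m\circ y=q_m\circ z\ \Rightarrow\ p\circ y=p\circ z,
\]
where $p=p_1\circ\dots\circ p_l$ and $y,z$ are new variables. The law of a valid cover is clearly sound. The laws of $f\vdash f-g,\,g$ and of $f\vdash f\cap(f\diamond g),\,g$ already appear in \cite{JS}.

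We often compose terms on the left with a new variable $x$, the \emph{prefix}. If the empty word does not occur in $\Omega$, any law written with a prefix is also taken with the prefix erased. In the absence of composition, only the erased form is taken.

Let $\Omega$ be transparent or of conditional type; if it is both, treat it as transparent. Sections \ref{sec:filters} and \ref{sec:rep} use substitution instances of finitely many valid equations and covers, which can be read off from the cases, the witnesses and the abbreviations. Fix a bound on their lengths, and call an equation or cover \emph{short} if it meets this bound. The finite set $\Lambda(\Omega)$ consists of the following.
\begin{enumerate}
\item[(A1)] The short equations that are valid for partial functions.
\item[(A2)] The laws of the short valid covers.
\item[(A3)] If $\Omega$ is transparent, one law for each occurrence of an equality test $u=v$ in a case. Let the test occur in $L_j$ with witness $t$, and let $L_1^*,\dots,L_{j-1}^*$ consist of the statements $p_i\df$ and $\neg q_i\df$. With $e$ a new variable, take the law of
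\[
e,\,xu,\,xp_1,\dots,xp_l\ \vdash\ xt,\,xq_1,\dots,xq_m
\]
and add the premise $e\circ xu=e\circ xv$.
\item[(A4)] If $\Omega$ is of conditional type, the law $i\circ y=i\circ z\Rightarrow\langle i,y,z\rangle=y\circ z$.
\end{enumerate}

These laws are sound. For (A3), assume the added premise, and let $\xi$ be a point at which the terms on the left of the cover are defined and the $xq_i$ are not. Then $L_1,\dots,L_{j-1}$ and $u=v$ hold at $\xi x$, so $xt$ is defined at $\xi$.

\section{Filters and equivalences}\label{sec:filters}

In this section and the next, $S$ is a model of $\Lambda(\Omega)$. By (A1), $(S,\circ)$ is a right normal band: a $\circ$-product depends only on its set of factors and on its last factor. If $a=a\circ b$ and $b=b\circ a$, then $a=a\circ b\circ a=b\circ a=b$. To separate the elements of $S$, it is therefore enough to separate pairs $a,b$ with $a\neq a\circ b$. Fix such a pair.

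\subsection{Separating filters}

A \emph{filter} is a non-empty set $F\subseteq S$ such that $s\circ t\in F$ if and only if $s,t\in F$. It is \emph{separating} if $a\in F$ and $e\circ a\neq e\circ b$ for all $e\in F$. The first lemma is from \cite{JS}.

\begin{lem}\label{max}
There is a maximal separating filter $F$. For each $y\notin F$ there is $f\in F$ with $f\circ y\circ a=f\circ y\circ b$.
\end{lem}
\begin{proof}
A non-empty set $E$ closed under $\circ$ generates the filter $\{s\mid s\circ e=e\text{ for some }e\in E\}$. If $s\circ e=e$ and $s\circ a=s\circ b$, then $e\circ a=e\circ b$. Taking $E=\{a\}$ therefore gives a separating filter, and Zorn's Lemma gives a maximal one. For $y\notin F$, take $E=\{f\circ y\mid f\in F\}$. The filter it generates properly contains $F$, so is not separating.
\end{proof}

Fix such an $F$. It \emph{respects} an instance in $S$ of a cover if it omits some $p_i$ or contains some $q_i$.

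\begin{lem}\label{prime}
The filter $F$ respects all instances of short valid covers. It also respects those instances of the covers in \textup{(A3)} for which the added premise holds.
\end{lem}
\begin{proof}
Suppose that all $p_i$ lie in $F$ and no $q_i$ does. Choose $f_i\in F$ for $q_i$ by Lemma \ref{max}, and put $f=a\circ f_1\circ\dots\circ f_m\in F$. Then $q_i\circ(f\circ a)=q_i\circ(f\circ b)$ for all $i$. The law of the cover gives $(p\circ f)\circ a=(p\circ f)\circ b$. This is impossible, as $p\circ f\in F$.
\end{proof}

\subsection{The equivalence on a filter}

Define maps on $S$ by $R_e(s)=e\circ s$ and, if $\Omega$ is of conditional type, $T_i(s)=\langle i,a,s\rangle$. Let $M$ be the monoid generated by the $R_e$ with $e\in F$ together with, for conditional type, the $T_i$ with $i\notin F$. By (A1) the generators are idempotent and commute with each other. By Lemma \ref{prime} they map $F$ into $F$. For $s,t\in F$ put
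\[
s\mathrel\theta t\quad\text{if and only if}\quad\mu(s)=\mu(t)\text{ for some }\mu\in M.
\]
Commutativity makes $\theta$ an equivalence relation. By idempotence, it is the equivalence generated by the pairs $(s,\gamma(s))$ with $s\in F$ and $\gamma$ a generator. The intended meaning is that $s$ and $t$ agree at a point where exactly the members of $F$ are defined.

\begin{lem}\label{sep}
If $b\in F$, then $a$ and $b$ are not $\theta$-related.
\end{lem}
\begin{proof}
For transparent $\Omega$ this just says that $F$ is separating. For conditional type, suppose that $\mu(a)=\mu(b)$. We may assume that $\mu=T_{i_1}\cdots T_{i_n}R_e$, with $e\in F$ and each $i_k\notin F$. Choose $f_k\in F$ for $i_k$ by Lemma \ref{max}, and put
\[
g=e\circ f_1\circ\dots\circ f_n\circ a\in F,\qquad a'=g\circ a,\qquad b'=g\circ b.
\]
Let $i$ be any of the $i_k$. Then $i\circ a'=i\circ b'$, so (A1) and (A4) give
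\[
T_i(b')=\langle i,a',b'\rangle=a'\circ b'=b'.
\]
Similarly $T_i(a')=a'$. Hence $a'=R_g\mu(a)=R_g\mu(b)=b'$, although $F$ is separating.
\end{proof}

\begin{lem}\label{right}
Suppose that composition is expressible, that $x\mathrel\theta y$ and that $xs\in F$. Then $ys\in F$ and $xs\mathrel\theta ys$.
\end{lem}
\begin{proof}
It is enough to take $y=\gamma(x)$ for a generator $\gamma$, and to show that if one of $xs,ys$ lies in $F$, then both do and they are related. For $\gamma=R_e$ this follows from the equation $(e\circ x)s=e\circ xs$. For $y=T_i(x)$, the covers
\[
a,\,xs\vdash i,\,ys\qquad\text{and}\qquad ys\vdash i,\,xs
\]
are valid, so $xs\in F$ if and only if $ys\in F$. In that event $e=xs\circ ys\in F$, and the valid equation $T_iR_e(xs)=T_iR_e(ys)$ finishes the proof.
\end{proof}

\section{The representations}\label{sec:rep}

Write $\ol x$ for the $\theta$-class of $x\in F$. Let $X_F$ be $F/\theta$, with one further point $\ol1$ adjoined if the empty word does not occur in $\Omega$. In that situation the prefix $x$ may take the formal value $1$, meaning that it is erased. For $s\in S$ define
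\[
\ol x\,\phi_s=\begin{cases}\ol{xs}&\text{if }xs\in F,\\ \text{undefined}&\text{otherwise.}\end{cases}
\]
If composition is expressible, then $\phi_s\in PT(X_F)$ by Lemma \ref{right}. If not, we use only $x=1$, and $\phi_s\in P(\{\ol1\},F/\theta)$.

\begin{pro}\label{hom}
The map $s\mapsto\phi_s$ preserves every operation in $\Omega$, and $\phi_a\neq\phi_b$.
\end{pro}
\begin{proof}
Fix $\omega\in\Omega$, arguments $s_1,\dots,s_n\in S$ and a point $\ol x$. In $S$ we evaluate terms at the $s_i$, and at the point $\ol x$ we evaluate tests using the $\phi_{s_i}$. Associativity and the cover $yz\vdash y$ show that a word $u$ is defined at $\ol x$ exactly when $xu\in F$, and that its value is then $\ol{xu}$.

For an $\Omega$-term $t$, say that $t\df$ \emph{holds in $F$} if $xt\in F$. Consider a valid propositional combination of such statements. Each clause of its conjunctive normal form gives a valid cover $x,xp_1,\dots,xp_l\vdash xq_1,\dots,xq_m$. (If the prefix is erased, the left side is still non-empty: without the empty word, every term is undefined at a point where all the variables are.) By Lemma \ref{prime}, the combination holds in $F$ provided that these covers are short. We shall use this for finitely many combinations.

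We claim that a case $L_1\wedge\dots\wedge L_k$ of $\omega$ holds at $\ol x$ if and only if $L_1^*\wedge\dots\wedge L_k^*$ holds in $F$. We argue by induction along the case, assuming that $L_1,\dots,L_{j-1}$ hold at $\ol x$ and that $L_1^*,\dots,L_{j-1}^*$ hold in $F$. Tests $u\df$ were dealt with above. Suppose that $L_j$ involves $u=v$, so that $\Omega$ is transparent, and let $t$ be the witness. If $xt\in F$, then $xu,xv\in F$, and the valid equation $xt\circ xu=xt\circ xv$ shows that $u=v$ holds at $\ol x$. Conversely, if $u=v$ holds at $\ol x$, then $xu\in F$ and $e\circ xu=e\circ xv$ for some $e\in F$. Lemma \ref{prime}, applied to the cover in (A3), gives $xt\in F$. This proves the claim.

It is valid that $\omega\df$ holds just when one of the starred cases does. So $x\omega\in F$ if and only if some case holds at $\ol x$. Thus $\phi_\omega$ and $\omega(\phi_{s_1},\dots,\phi_{s_n})$ have the same domain.

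Now suppose that a case with output $w$ holds at $\ol x$. Then $x\omega,xw\in F$, and we must show that $x\omega\mathrel\theta xw$. If $\Omega$ is transparent, let $t$ be the witness for $\omega=w$. The starred case implies $t\df$, so $xt\in F$, and the equation $xt\circ x\omega=xt\circ xw$ is valid. If $\Omega$ is of conditional type, let the case consist of the statements $p_i\df$ and $\neg q_i\df$. Then $xq_i\notin F$ for all $i$, and $e=xp_1\circ\dots\circ xp_l\circ x\omega\circ xw\in F$. The equation
\[
T_{xq_1}\cdots T_{xq_m}R_e(x\omega)=T_{xq_1}\cdots T_{xq_m}R_e(xw)
\]
is valid. Indeed the two sides have the same domain, and at a point $\xi$ of it, either some $xq_i$ is defined and both sides agree with $a$, or the case holds at $\xi x$. So $x\omega\mathrel\theta xw$ for both types of signature.

Finally, let $\rho=\ol1$ if this point is present, and $\rho=\ol{D(a)}$ otherwise. In the latter situation $D(a)\in F$ by Lemma \ref{prime}, and $D(a)s=a\circ s$ for all $s$. Either way, $\rho\phi_s$ is $\ol s$ for $s\in F$ and is undefined for $s\notin F$. So $\phi_a$ and $\phi_b$ differ at $\rho$, by Lemma \ref{sep}.
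\end{proof}

Taking the disjoint union over all pairs $a,b$ gives the completeness theorem.

\begin{thm}\label{main}
Let $\Omega$ be transparent or of conditional type. An algebra of signature $\Omega$ is representable if and only if it satisfies the finite set of quasiequations $\Lambda(\Omega)$. A representable algebra with $n$ elements has a representation on at most $n^2(n+1)$ points.
\end{thm}

Propositions \ref{transparent} and \ref{pointwise} now yield the following.

\begin{cor}\label{maincor}
An admissible signature of program operations is finitely axiomatisable in each of these situations.
\begin{enumerate}
\item Intersection is expressible.
\item The operations are equality-free, and one of minus, override and update is expressible.
\item The operations, apart from composition and $D$, are pointwise and equality-free.
\end{enumerate}
\end{cor}

In particular, any finite signature of program operations becomes finitely axiomatisable once $\cdot$, $D$ and $\cap$ are added to it.

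\section{Undecidability of the classification}\label{sec:undec}

We now show that equality tests cannot be allowed in Corollary \ref{maincor}(2), and that no algorithm recognises when they do harm. Representable algebras are closed under subalgebras. By the {\L}o\'s--Tarski Theorem, a signature is therefore not finitely axiomatisable if, for every $k$, some non-representable algebra has all its $k$-generated subalgebras representable.

Fix a finitely presented torsion-free group $\Gamma$ with unsolvable word problem; one is given by Collins and Miller \cite{CM}. Take generators $g_1,\dots,g_m$ closed under formal inverses, and include the words $g_ig_i^{-1}$ among the finitely many relators. A word then represents $1$ just when it can be made empty by inserting and deleting relators. We also regard the $g_i$ as variables.

Call a condition \emph{simple} if it is a Boolean combination of tests $v\df$ and $vw=v$. The second of these holds exactly on the domain of $v\fix(w)$. So every simple condition describes the domain of a term in $(\cdot,A,\fix)$.

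Let $u$ be a non-empty word in the $g_i$. We use two simple conditions.
\begin{itemize}
\item $\Rel(y)$ says that $yr=y$ for each relator $r$.
\item $\Sp(y)$ says that $\Rel(y)$ holds, that $yu^3u^{-3}=y$, and that $y,yu,yu^2,yu^3$ take distinct values.
\end{itemize}
Let $\Omega_u$ consist of $\cdot,A,\sqcup,\fix$ and the following program operations.
\begin{itemize}
\item $\iota(h,s,t)$ is the restriction of $s\cap t$ to the points of period exactly $2$ under~$h$.
\item $\tau(\bar g,y,z,s,t)$ is the restriction of $s\cap t$ to the points where $\Sp(y)$ and $yz\df$ hold but $\Rel(yz)$ fails.
\item $\kappa(\bar g,y,h,x_1,x_2,x_3)$ is the identity on those points $\xi$ where $\Sp(y)$ holds and $\xi x_1,\xi x_2,\xi x_3$ lie on three different $3$-cycles of $h$.
\end{itemize}
We refer to the simple conditions restricting $s\cap t$ in $\iota$ and $\tau$ as their \emph{guards}.

\begin{lem}\label{yes}
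If $u=1$ in $\Gamma$, then $\Omega_u$ is finitely axiomatisable.
\end{lem}
\begin{proof}
Write the cases of $\iota$ and $\tau$ with the test $s=t$ last. That test is witnessed by the operation itself, and each test $vw=v$ is witnessed by $v\fix(w)$. So $\Omega_u\backslash\{\kappa\}$ is transparent by Proposition \ref{transparent}(2). By Theorem \ref{main}, it remains to express $\kappa$ in this signature.

Choose a reduction of $u$ to the empty word. Let $Z$ be the set of non-empty words in the $g_i$ that are no longer than the longest word in the reduction. Suppose that $\Sp(y)$ holds at a point, but that the guard of $\tau$ fails there for all $z\in Z$. Each $g_i$ begins a relator, so induction on the length of $z$ shows that $yz\df$ and $\Rel(yz)$ hold for all $z\in Z$. Following the reduction gives $yu=y$, contrary to $\Sp(y)$.

Hence, wherever $\Sp(y)$ holds, the term $\bigsqcup_{z\in Z}\tau(\bar g,y,z,s,t)$ is defined exactly when $s=t$. The condition defining $\kappa$ is thus a Boolean combination of domains of terms not involving $\kappa$. So $\kappa$ can be built from these terms using $A$ and composition.
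\end{proof}

\begin{lem}\label{no}
If $u\neq1$ in $\Gamma$, then $\Omega_u$ is not finitely axiomatisable.
\end{lem}
\begin{proof}
Let $n\geq3$ be odd. Let $X$ be the disjoint union of a point $*$, the group $\Gamma$, two-element sets $E_i$, and the sets $V_i=\{i\}\times\mathbb Z_3$, for $i\in\mathbb Z_n$. Put $V=\bigcup_iV_i$. Let $B$ consist of all $f\in PT(X)$ such that
\begin{itemize}
\item on $\Gamma$, the map $f$ is empty or a right translation;
\item on $V$, it is empty or is $(i,c)\mapsto(i,c+d)$ for a single $d\in\mathbb Z_3$;
\item the image of $E_i$ is contained in $E_i\cup V_i\cup V_{i+1}$.
\end{itemize}
There is no condition at $*$. For arguments in $B$, the truth value of a test is constant on $\Gamma$ and constant on $V$. It follows that $B$ is closed under all program operations.

The classes of mutually reachable points are $\{*\}$, $\Gamma$, the $E_i$ and the $V_i$. As $\Gamma$ is torsion-free, every $2$-cycle of a member of $B$ is some $E_i$, and every $3$-cycle is some $V_i$. If $\Sp(y)$ holds at $\xi$, then the class of $\xi y$ has at least four points, so $\xi y\in\Gamma$. The relators then fix all of $\Gamma$. Consequently the guard of $\tau$ never holds, and $\kappa$ can be defined only at $*$.

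Let $B_n$ be the algebra on $B$ in which $\kappa$ is constantly empty and the other operations have their usual meaning.

\emph{The algebra $B_n$ is not representable.} Suppose it is, and take a point $\xi$ in the domain of the function representing $\rho=\{(*,*)\}$. If a simple condition holds at $*$, then the corresponding term $t$ satisfies $t\circ\rho=\rho$, so the condition holds at $\xi$ in the representation.

Let the $g_i$ be the translations by the generators, and let $h$ add $1$ on $V$. Let $y$ and $x_i$ have domain $\{*\}$, with values $1\in\Gamma$ and $(i,0)$. Since $u$ has infinite order, $\Sp(y)$ holds at $*$, and so at $\xi$. Likewise each $\xi x_i$ lies on a $3$-cycle of $h$. As $\kappa$ is empty, at most two such cycles occur.

Fix $i$ and $e\in E_i$. Let $k$ be the transposition of $E_i$, and put
\[
p=\{(*,e)\},\qquad s=\{(e,(i,0))\},\qquad t=\{(e,(i+1,0))\}.
\]
Then $ps=x_i$ and $pt=x_{i+1}$, and $\xi p$ has period $2$ under $k$. Also $\iota(k,sh^c,t)$ is empty for $c=1,2,3$. Hence $\xi x_i$ and $\xi x_{i+1}$ lie on different cycles of $h$. This is impossible for all $i$ at once, as $n$ is odd.

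\emph{Any fewer than $n$ elements generate a representable subalgebra.} There is some $E_j$ into which none of them maps $*$, and by symmetry we may take $j=n-1$. They lie in the subalgebra $B'$ of all functions under which $X'=X\backslash E_{n-1}$ is closed. We represent $B'$.

Restriction to $X\backslash\{*\}$ is a homomorphism into an algebra of partial functions, because $\kappa$ really is empty there. It remains to separate functions that differ at $*$.

Choose $d_0,\dots,d_{n-1}\in\mathbb Z_3$. Define $\pi$ on $X'$ by $(i,c)\pi=(i\bmod2,\ c+d_i)$ for $0\leq i<n$, with $\pi$ the identity outside $V$. Each $f\in B'$ induces a partial function $f'$ on $X'\pi$ with $f\pi=\pi f'$ on $X'$. The map $\pi$ preserves and reflects both definedness and fixed points. So simple conditions have the same truth value at $\eta$ and at $\eta\pi$, and $f\mapsto f'$ preserves $\cdot,A,\sqcup,\fix$ and $\tau$. It preserves $\iota$, because the guard holds only on sets $E_i$, and $\pi$ is injective on $E_i\cup V_i\cup V_{i+1}$ for $i<n-1$. It preserves $\kappa$, because no $f'$ has more than two $3$-cycles. Finally, any two distinct points of $X'$ are kept distinct by a suitable choice of the $d_i$. So these homomorphisms separate functions that differ at $*$.
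\end{proof}

Since $\Omega_u$ is computable from $u$, the two lemmas give the following.

\begin{thm}\label{undec}
There is no algorithm to decide whether a finite signature of program operations is finitely axiomatisable. This remains so for signatures containing composition, antidomain and override.
\end{thm}

\section{Binary relations}\label{sec:rel}

The definitions of $\circ,-,\sqcup,\diamond,\cap,\backslash$ in Section \ref{intro} apply to arbitrary relations from $X$ to $Y$. Composition is available when $X=Y$. Throughout this section, validity, expressibility and representability refer to relations.

\subsection{Without composition}

Call $\omega$ a \emph{row operation} if the statement $(\xi,\eta)\in\omega(f_1,\dots,f_n)$ is a fixed Boolean combination of the statements $(\xi,\eta)\in f_i$ and $\xi\in\dom(f_i)$, and is false when $(\xi,\eta)$ lies in no $f_i$. The six operations above are examples, as is union.

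\begin{pro}\label{row}
Every finite signature of row operations that can express $\circ$ and $\cap$ is finitely axiomatisable.
\end{pro}
\begin{proof}
Write $s\leq t$ for $s\cap t=s$. In place of covers we use inclusions $p\subseteq q_1\cup\dots\cup q_m$, where $p$ and the $q_i$ are terms and $m\geq0$. A valid inclusion has the sound law
\[
y\cap q_1\leq w\And\cdots\And y\cap q_m\leq w\ \Rightarrow\ y\cap p\leq w.
\]
For a pair $(\xi,\eta)$ in a relation $z$, we have $\xi\in\dom(f)$ just when $(\xi,\eta)\in f\circ z$. So the definitions of the operations, restricted to pairs in $z$ and put into conjunctive normal form, give a finite set $\mathcal I$ of valid inclusions. As axioms we take the valid equations and the laws of valid inclusions, up to a length that accommodates those used below.

Let $S$ satisfy the axioms, and let $a\not\leq b$. Choose a filter $G_0$ of the semilattice $(S,\cap)$ that is maximal subject to containing $a$ but not $b$. If $q_1,\dots,q_m\notin G_0$, then some $g\in G_0$ has $g\cap q_i\leq b$ for all $i$. So $G_0$ respects each inclusion whose law is an axiom.

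Put $F=\{s\mid s\circ a\in G_0\}$. This is an up-set for $\leq$. It is a filter for $\circ$, since $s\circ t\circ a=(s\circ a)\cap(t\circ a)$. It contains $G_0$, since $g\cap a\leq g\circ a$. For each member of $\mathcal I$, the inclusion $(y\cap p)\circ a\subseteq\bigcup_i(y\cap q_i)\circ a$ is valid, so
\begin{equation}\label{rowprime}
y\cap p\in F\ \text{ implies }\ y\cap q_i\in F\text{ for some }i.
\end{equation}

Let $Y$ be the set of semilattice filters $G\subseteq F$ that respect $\mathcal I$ and contain $e\circ g$ whenever $e\in F$ and $g\in G$. Then $G_0\in Y$, because $(e\circ a)\cap g\leq e\circ g$.

Every $s\in F$ lies in a member of $Y$. To see this, take a maximal semilattice filter $G$ with $s\in G\subseteq F$. By maximality, $t\in G$ if and only if $g\cap t\in F$ for all $g\in G$. Hence $G$ respects $\mathcal I$ by \eqref{rowprime}, and it has the closure property because $g'\cap(e\circ g)=e\circ(g'\cap g)$.

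Define $\phi_s=\{(*,G)\mid s\in G\in Y\}$, a relation from $\{*\}$ to $Y$. For any $g\in G\in Y$ we have
\[
*\in\dom(\phi_s)\iff s\in F\iff s\circ g\in G.
\]
As $G$ respects the instances of $\mathcal I$ with $z=g$, the map $\phi$ preserves every operation. It separates $a$ from $b$ at $(*,G_0)$. A disjoint union of such maps represents $S$.
\end{proof}

\subsection{With composition}

Three different obstructions are needed. The first is a cycle of inclusions, as in \cite{HM}.

\begin{pro}\label{rel1}
No signature lying between $(\cdot,\circ)$ and $(\cdot,\circ,-,\sqcup,\diamond)$ is finitely axiomatisable.
\end{pro}
\begin{proof}
Take $n\geq3$, with indices in $\mathbb Z_n$. Let $W$ consist of symbols $0,u_i,c_i$, and let $M$ consist of symbols $m_i,m_i'$. The elements of $S_n$ are the pairs $(w,I)$ with $w\in W$ and $I\subseteq M$. The pointwise operations act coordinatewise, treating $0$ as undefined and $I$ as the identity map on $I$. Put
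\[
(u_i,I)(w,J)=\begin{cases}(c_i,\varnothing)&\text{if }m_i\in J,\\(c_{i+1},\varnothing)&\text{if }m_i\notin J\text{ and }m_i'\in J,\end{cases}
\]
and let all other products be $(0,\varnothing)$.

In a representation, $(0,\{m_i'\})=(0,\{m_i'\})\circ(0,M)$ is contained in $(0,M)$. Composing with $(u_i,\varnothing)$ shows that $(c_{i+1},\varnothing)$ is contained in $(c_i,\varnothing)$ for every $i$. These elements would all coincide, so $S_n$ is not representable.

Any fewer than $n$ elements lie in the subalgebra defined by $w\neq u_j$, for some $j$. Choose distinct non-empty sets $C_i$ of new points with $C_{i+1}\subset C_i$ for $i\neq j$, and a further point $*$. Represent $(w,I)$ as follows. It relates $*$ to the points of $\varnothing$, $\{m_i,m_i'\}$ or $C_i$ according as $w$ is $0$, $u_i$ or $c_i$. It relates each $m_i\in I$ to the points of $C_i$, and each $m_i'\in I$ to those of $C_{i+1}$. This is injective and preserves all the operations.
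\end{proof}

\begin{pro}\label{rel2}
The signature $(\cdot,\circ,\cap)$ is not finitely axiomatisable.
\end{pro}
\begin{proof}
Define terms by $C_0(x)=x$ and $C_j(x)=u_jC_{j-1}(x)\cap e_j$. The equation
\begin{equation}\label{deep}
C_k(b)\,c=C_k(bc\circ b)\,c
\end{equation}
is valid. Indeed, membership of $(\xi,\eta)$ in $C_k(b)$ uses a single pair $(\zeta,\eta)\in b$, and this pair lies in $bc\circ b$ if $\eta\in\dom(c)$.

Take $k\geq2$ and disjoint \emph{levels} $X_k=\{p_k\}$, $X_j=\{p_j,q_j,r_j\}$ for $0\leq j<k$, $Y=\{y,z\}$ and $\{o\}$. For $1\leq j\leq k$ let
\[
u_j=\{(p_j,p_{j-1}),(p_j,q_{j-1}),(q_j,r_{j-1}),(r_j,r_{j-1})\},
\]
omitting the last two pairs if $j=k$. Put
\[
b'=\{(q_0,z),(r_0,y),(r_0,z)\},\qquad b=b'\cup\{(p_0,y)\},\qquad c=\{(z,o)\}.
\]
Let $S$ consist of the following relations:
\begin{itemize}
\item $\varnothing$, $b$, $b'$, $c$, $bc$, and $u_ju_{j-1}\cdots u_i$ for $1\leq i\leq j\leq k$;
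\item for $0<j<k$, the subsets of $X_j\times Y$ containing $X_j\times\{z\}$ and $(r_j,y)$;
\item all subsets of $X_k\times Y$, and $X_j\times\{o\}$ for $0<j\leq k$.
\end{itemize}
This set is closed under $\cdot$, $\circ$ and $\cap$. Each non-empty member has a \emph{source} level and a \emph{target} level.

Let $e_k=\{(p_k,y)\}$, and alter the single product $e_kc$ from $\varnothing$ to $\{(p_k,o)\}$. Now $st$ is non-empty whenever the target of $s$ is the source of $t$. For $0<j<k$ let $e_j=(X_j\times Y)\backslash\{(q_j,y)\}$. By induction, $C_j(b)$ contains $(p_j,y)$, while $C_j(b')$ contains neither $(p_j,y)$ nor $(q_j,y)$. So $C_k(b)=e_k$ and $C_k(b')=\varnothing$. As $b'=bc\circ b$, equation \eqref{deep} fails, and $S$ is not representable.

Any fewer than $(k-1)/2$ elements lie in the subalgebra $S'$ of elements having $X_j$ as neither source nor target, for some $0<j<k$. Deleting the point $p_k$ gives a homomorphism from $S'$ into an algebra of relations. It remains to separate the elements with source $X_k$ from one another and from $\varnothing$.

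Put $X_i^*=\{r_i\}$ for $i<j$, and $L^*=L$ for every other level $L$. Call a non-empty $s\in S'$ \emph{high} if its source is among $X_{j+1},\dots,X_k$ and its target is among these or is $Y$. Define $s^*=s$ if $s$ is high or empty. Otherwise define $s^*=L^*\times M^*$, where $L$ is the source of $s$ and $M$ its target. For every non-empty $s$ with source $L$, the domain of $s^*$ is $L^*$. From the list of elements, $s\mapsto s^*$ preserves $\circ$ and $\cap$, and makes the required separations.

For composition, let $s$ have source $L$, let $t$ have target $M$, and let the target of $s$ be the source of $t$; other products are empty on both sides. If $t$ is high, then so are $s$ and $st$, and there is nothing to prove. Otherwise $s^*t^*=L^*\times M^*$, and this is $(st)^*$ unless $st$ is high. In that remaining case, $M=Y$ and $s$ runs from a level above $X_j$ to some $X_i$ with $i<j$. Then $s$ relates every point of $L$ to $r_i$, so $st=L\times Y$, as required.
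\end{proof}

The last obstruction comes from Ramsey's Theorem, as in \cite{monk}. The operations available here do not include union, so we make them detect unions by working with relations between pairs.

\begin{pro}\label{rel3}
Let a signature consist of composition and row operations, including $\circ$, $\cap$ and at least one of $-,\diamond$. Then it is not finitely axiomatisable.
\end{pro}
\begin{proof}
For a set $K$, a \emph{network} is a linear order whose two-element subsets are coloured from $K$ with no monochromatic triangle. The \emph{type} of a tuple in a network records its equalities, order and colours. Let $S_K$ be the power set of the set of types of quadruples, which we view as pairs $(\alpha,\beta)$ of pairs. The product $st$ consists of the types of those $(\alpha,\gamma)$ for which, in some network, there is $\beta$ with $(\alpha,\beta)$ of type in $s$ and $(\beta,\gamma)$ of type in $t$. The row operations have their usual definitions, where $\dom(s)$ is the set of types of the first pairs of members of $s$.

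If $K$ is infinite, then $S_K$ is representable. Build a network $U$ in $|K|$ steps, so that every one-point extension of every finite subnetwork is realised. At each step, the pairs joining the new point to the points outside the given finite subnetwork receive distinct unused colours, which creates no monochromatic triangle. Now send $s$ to the set of $(\alpha,\beta)\in U^2\times U^2$ of type in $s$. The extension property makes this an embedding.

Let $S_m$ be the algebra for $K=\{1,\dots,m\}$. A type is given by one of finitely many patterns and boundedly many colours, and the operations are defined using networks of at most six points. By {\L}o\'s's Theorem, a non-principal ultraproduct of the $S_m$ embeds in $S_K$, where $K$ is the ultraproduct of the colour sets. So this ultraproduct is representable. It remains to show that $S_m$ is not, for $m\geq2$.

For a set $I$ of colours, let $t_I$, $v_I$ and $w_I$ consist of the types of $(x,x,y,y)$, $(x,y,y,y)$ and $(x,y,x,x)$ respectively, where $x<y$ and $\{x,y\}$ has its colour in $I$. Let $u$ consist of the types of $(x,x,x,y)$ with $x<y$. If $J$ is the disjoint union of $I$ and $I'$, then
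\[
t_I=uv_I,\qquad v_I=w_I\circ v_J,\qquad v_{I'}=v_J-w_I=v_J\cap(v_J\diamond w_I).
\]
A representation $\phi$ must therefore have $\phi(v_J)=\phi(v_I)\cup\phi(v_{I'})$, and so $\phi(t_J)=\phi(t_I)\cup\phi(t_{I'})$. Writing $t=t_{\{1,\dots,m\}}$, we obtain $\phi(t)=\bigcup_i\phi(t_{\{i\}})$.

Choose $(\xi,\eta)\in\phi(t)\backslash\phi(\varnothing)$. As $tt=t$, there are arbitrarily long sequences from $\xi$ to $\eta$ in which every forward pair lies in $\phi(t)$. By Ramsey's Theorem, some forward pair in such a sequence lies in $\phi(t_{\{i\}}t_{\{i\}}\cap t_{\{i\}})=\phi(\varnothing)$ for some $i$. But $\varnothing$ is a zero for composition, so $(\xi,\eta)\in\phi(\varnothing)$, a contradiction.
\end{proof}

\begin{thm}\label{relthm}
Let $\Omega$ be chosen from $\cdot,\circ,-,\sqcup,\diamond,\cap,\backslash$, and suppose that $\circ$ is expressible. The algebras of binary relations of signature $\Omega$ are finitely axiomatisable if and only if $\Omega$ omits composition.
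\end{thm}
\begin{proof}
Add to $\Omega$ those of the six row operations that it can express. Given $\circ$, difference expresses $\cap$ and $-$, and override expresses $\diamond$. So if composition is present, one of Propositions \ref{rel1}, \ref{rel2} and \ref{rel3} applies.

Suppose that composition is absent. If $\cap$ is present, use Proposition \ref{row}. Otherwise regard a relation as a partial function whose values are non-empty sets. As observed in \cite{overup}, this shows that the relational and functional algebras are the same up to isomorphism. Corollary \ref{maincor}(3) then applies.
\end{proof}

The table records whether a finite axiomatisation exists. All signatures in it are finite and can express $\circ$, and the functional ones are admissible.
\medskip

\begin{center}
\begin{tabular}{|l|l|c|c|}
\hline
models&operations&composition-free&with composition\\
\hline
functions&$\cap$ and any others&yes&yes\\
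functions&equality-free, with $-$, $\sqcup$ or $\diamond$&yes&yes\\
functions&pointwise and equality-free&yes&yes\\
functions&arbitrary&not settled here&undecidable\\
relations&among $\circ,-,\sqcup,\diamond,\cap,\backslash$&yes&no\\
\hline
\end{tabular}
\end{center}

\section{Open questions}\label{sec:open}

The operations in Section \ref{sec:undec} make essential use of composition. We do not know whether every finite signature of pointwise operations that can express $\circ$ is finitely axiomatisable. By Corollary \ref{maincor}, a counterexample must use equality tests without being able to express intersection.

Range and iteration are not program operations, and Theorem \ref{main} says nothing about them. In view of \cite{HJM}, it would be interesting to know which of our signatures stay finitely axiomatisable when range is added. We have also not determined which of the quasivarieties in Theorem \ref{main} are varieties.

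Finally, the proof of Proposition \ref{rel2} exploits the inability of $(\cdot,\circ,\cap)$ to restrict the outputs of one relation to the domain of another. Does adding the operation $(f,g)\mapsto fD(g)$ make this relational signature finitely axiomatisable?

\end{document}
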